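\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\def\Log{{\rm Log\,}}
\def\eps{\varepsilon}
\def\cS{\mathcal S}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\pr{\noindent{\bf Proof:\\ }}
\def\HF{\hfill$\diamondsuit$\medskip}

\title{\bf Almost transitive renormings of\\ Lorentz, Orlicz or interpolation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lorentz space $L^{p,q}(0,1)$, $1<p<\infty$, $1\le q<\infty$, has an equivalent almost transitive norm if and only if $p=q$. The Lebesgue spaces are also the only ones with such a norm among the separable rearrangement invariant spaces with a lower $q$-estimate, $q<2$, or an upper $p$-estimate, $p>2$, and among the $K$-method spaces of exponent $q\ne2$ built on an almost compact embedding. Hence none of these spaces, except possibly $L^p$, is isomorphic to a counterexample to Mazur's rotation problem. The main step is to show that the isometries of an almost transitive norm can play the role of the changes of density in $L^p$.
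\end{abstract}

\tableofcontents

\section{Introduction. Main results}

Let $(X,N)$ be a real Banach space and let $G$ be the group of its surjective linear isometries. The norm $N$ is \emph{transitive} if the unit sphere is a single orbit of $G$, and \emph{almost transitive} if the orbits are dense in the unit sphere. The usual norm of $L^p(0,1)$, $1\le p<\infty$, is almost transitive (see \cite[Chapter 9]{Ro}). Mazur's rotation problem \cite{Ba} asks whether a separable space with a transitive norm is a Hilbert space. It is not even known whether such a space is isomorphic to one (see the survey \cite{CFR}).

This leads to the problem of deciding which spaces have an \emph{equivalent} almost transitive norm. If such a space has the Radon--Nikod\'ym property or is an Asplund space, then it is superreflexive \cite{Ca}. Deville, Godefroy and Zizler \cite[Problem IV.2]{DGZ} asked whether every superreflexive space has such a norm. Ferenczi and Rosendal \cite{FR} gave a hereditarily indecomposable counterexample and asked about more classical spaces.

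The work closest to ours is that of Dilworth and Randrianantoanina \cite{DR}. They excluded the infinite dimensional subspaces of $\ell^p$ and of asymptotic $\ell^p$ spaces, $p\ne2$, and those of the Orlicz sequence spaces which do not contain $\ell^2$. None of these spaces contains $\ell^2$, whereas every superreflexive rearrangement invariant (r.i.) space on $(0,1)$ does. As far as we know, the problem had not been decided for any superreflexive r.i.\ space on $(0,1)$ other than $L^p$. The description of the isometries of an r.i.\ norm (see \cite{KR}) does not apply, since an equivalent norm need not be a lattice norm.

All function spaces below are over $(0,1)$. We denote by $f_*$ the decreasing rearrangement of $|f|$, and $X=Y$ means equality of sets with equivalent norms.

\begin{defi}{\bf (Lorentz--Zygmund spaces, see \cite{BR})}\\
Let $1<p<\infty$, $1\le q<\infty$, $\beta\in\mathbb R$. A function $f$ belongs to $L^{p,q}(\Log L)^\beta$ when
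$$\int_0^1\Big[t^{\frac1p}(1-\Log t)^\beta f_*(t)\Big]^q\frac{dt}t<\infty .$$
For $\beta=0$ this is the Lorentz space $L^{p,q}$.
\end{defi}

The first result solves the problem for all these Lorentz spaces.

\begin{theo}\label{t1}\ \\
Let $1<p<\infty$, $1\le q<\infty$. Then $L^{p,q}$ has an equivalent almost transitive norm if and only if $p=q$. If $\beta\ne0$ and $(p,q)\ne(2,2)$, then $L^{p,q}(\Log L)^\beta$ has no such norm.
\end{theo}

Recall that $X$ satisfies a \emph{lower $q$-estimate} if there is a constant $c$ such that
$$\Big(\sum_j\|f_j\|_X^q\Big)^{\frac1q}\le c\,\Big\|\sum_jf_j\Big\|_X$$
for all finite families of disjointly supported functions. An \emph{upper estimate} is defined by exchanging the two sides.

\begin{theo}\label{t2}\ \\
Let $X$ be a separable r.i.\ space which satisfies a lower $q$-estimate for some $q<2$, or an upper $p$-estimate for some $p>2$. Then $X$ has an equivalent almost transitive norm if and only if $X=L^r$ for some $1\le r<\infty$.
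\end{theo}

\begin{coro}\label{c1}\ \\
An Orlicz space whose two indices at infinity both lie in $[1,2)$, or both lie in $(2,\infty)$, has an equivalent almost transitive norm if and only if it is a Lebesgue space.
\end{coro}

Theorem \ref{t2} does not cover $L^{p,q}$ when $2$ lies between $p$ and $q$. To reach these spaces we use real interpolation.

\begin{defi}\label{dK}{\bf ($K$-method spaces of an almost compact embedding)}\\
Let $X_1\subset X_0$ be r.i.\ spaces, let $1\le q<\infty$, and let $w\ge0$ be measurable on $(0,1)$. We suppose that
\begin{itemize}
\item[k1)] $\omega(\delta)=\sup\big\{\|f\chi_A\|_{X_0}:\ \|f\|_{X_1}\le1,\ |A|\le\delta\big\}$ tends to $0$ with $\delta$,
\item[k2)] $\displaystyle\int_0^1t^qw(t)\,dt<\infty$ and $\displaystyle\int_0^1w(t)\,dt=\infty$.
\end{itemize}
With $K(f,t)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:\ f=f_0+f_1\}$, we denote by $(X_0,X_1)_{w,q}$ the r.i.\ space whose norm is
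$$f\longmapsto\Big(\int_0^1K(f,t)^qw(t)\,dt\Big)^{\frac1q}.$$
\end{defi}

The couple $(L^1,L^\infty)$ gives the Lorentz--Zygmund spaces, and the couple $(L^p,L^\infty)$ gives the Generalized Gamma spaces. No regularity is required of $w$, so limiting methods are allowed.

\begin{theo}\label{t3}\ \\
Suppose that $X=(X_0,X_1)_{w,q}$ has an equivalent almost transitive norm.
\begin{enumerate}
\item If $q\ne2$, then $X=L^q$.
\item If $q=2$, then both Boyd indices of $X$ are equal to $2$.
\end{enumerate}
\end{theo}

Here the Boyd indices $p_X\le q_X$ are normalized as in \cite{LT}, so that those of $L^p$ are equal to $p$.

Theorem \ref{t3} separates $L^p$ from spaces which are very close to it. Let $L^{p)}$ and $L^{(p}$ be the grand and small Lebesgue spaces, whose norms are recalled in Section 6.

\begin{coro}\label{c2}\ \\
Let $1<p<\infty$, $0<\theta<1$, $1\le q<\infty$ and $(p,q)\ne(2,2)$. Then $(L^{p)},L^{(p})_{\theta,q}$ has an equivalent almost transitive norm if and only if $q=p$ and $\theta=\frac1p$.
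\end{coro}

\begin{rem}\ \\
These results reduce the isomorphic form of Mazur's problem, within the above classes, to the spaces $L^p$. We do not decide whether $L^p$, $1<p<\infty$, $p\ne2$, has an equivalent transitive norm. We also leave open whether $L^{2,2}(\Log L)^\beta$, $\beta\ne0$, has an equivalent almost transitive norm.
\end{rem}

\section{Notations. Preliminary lemmas}

We write $A\lesssim B$ when $A\le cB$ with $c$ independent of the variables under consideration, and $A\approx B$ when both $A\lesssim B$ and $B\lesssim A$ hold.

Function norms and r.i.\ spaces are understood as in \cite{BS}. In particular they have the Fatou property. We denote by $X'$ the associate space of $X$ and by $\Phi_X(t)=\|\chi_{(0,t)}\|_X$ the fundamental function. We use the following facts (see \cite[Chapters 1 and 2]{BS}). One has
$$L^\infty\subset X\subset L^1,\qquad X''=X,\qquad \Phi_X(t)\Phi_{X'}(t)=t.$$
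The space $X$ is separable if and only if $\Phi_X(0+)=0$ and $L^\infty$ is dense in $X$. In that case $X^*=X'$.

We identify $a=(a_1,\dots,a_n)$ with the function equal to $a_i$ on $I_i=(\frac{i-1}n,\frac in)$, and we call $\cS_n$ the space of these functions. The linear space $\cS=\bigcup_n\cS_n$ is dense in every separable r.i.\ space. A norm on $\cS_n$ is \emph{symmetric} if it is invariant under permutations and changes of signs of the $a_i$.

Khintchine's inequality, applied pointwise, gives for every function norm
\begin{equation}\label{eKh}
\Big\|\Big(\sum_{i=1}^nv_i^2\Big)^{\frac12}\Big\|\le2\max_{\pm}\Big\|\sum_{i=1}^n\pm v_i\Big\| .
\end{equation}
Next, let $0<\gamma\le1$ and suppose that $h_*(t)\ge f_*(t/\gamma)$ on $(0,\gamma)$. Then $\int_0^tf_*\le\gamma^{-1}\int_0^th_*$ for all $t$, so the Hardy--Littlewood--P\'olya principle gives
\begin{equation}\label{eDil}
\|f\|_X\le\gamma^{-1}\|h\|_X
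\end{equation}
in every r.i.\ space.

\begin{lem}\label{lLr}\ \\
Let $X$ be a separable r.i.\ space and $1\le r<\infty$. If $\|a\|_X\lesssim\|a\|_{L^r}$ and $\|a\|_{X'}\lesssim\|a\|_{L^{r'}}$ for $a\in\cS$, then $X=L^r$.
\end{lem}
\pr
For $a\in\cS_n$ choose $b\in\cS_n$ with $\|b\|_{L^{r'}}=1$ and $\int ab=\|a\|_{L^r}$. Then $\|a\|_{L^r}\le\|a\|_X\|b\|_{X'}\lesssim\|a\|_X$. So the two norms are equivalent on $\cS$, which is dense in both spaces.\HF

The next lemma is known (see \cite{Fi,Ca}). We include its short proof.

\begin{lem}\label{lDual}\ \\
If $N$ is an almost transitive norm on $X$ and $X^*$ is separable, then the dual norm is almost transitive.
\end{lem}
\pr
Put
\begin{equation}\label{eDelta}
\Delta(y,h)=\tfrac12\big(N(y+h)+N(y-h)\big)-N(y).
\end{equation}
For fixed $t>0$, the function $y\mapsto\sup_{N(h)\le t}\Delta(y,h)$ is continuous and $G$-invariant, hence constant on the unit sphere. Since $X^*$ is separable, $N$ is Fr\'echet differentiable at some point of the sphere (see \cite{DGZ}). Therefore $N$ is uniformly smooth and $X$ is reflexive.

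It follows that the map $J$ which sends a unit vector to its norming functional is norm continuous and maps the sphere onto the dual sphere. Since $J(gy)=(g^{-1})^*Jy$ for $g\in G$, the isometries $(g^{-1})^*$ have dense orbits.\HF

We call a sequence $(h_n)$ \emph{concentrating in $X$} if it is bounded in $X$ and $|\{h_n\ne0\}|\to0$.

\begin{defi}\label{dL}\ \\
Let $1\le q<\infty$. An r.i.\ space $X$ has property $(L_q)$ if it has an equivalent function norm $\|\cdot\|$ such that
$$\liminf_{n\to\infty}\big(\|f+h_n\|^q-\|h_n\|^q\big)\ge\|f\|^q$$
for every $f\in L^\infty$ and every sequence $(h_n)$ concentrating in $X$. Property $(U_q)$ is defined in the same way, with $\limsup$ and the reverse inequality.
\end{defi}

\begin{lem}\label{lL}\ \\
Let $X$ be an r.i.\ space.
\begin{enumerate}
\item If $X$ has $(L_q)$, then $X$ is separable.
\item If $X$ satisfies a lower $q$-estimate, then $X$ has $(L_q)$.
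\item If $X$ is separable and has $(U_q)$ with $q>1$, then $X'$ has $(L_{q'})$.
\end{enumerate}
\end{lem}
\pr
1. Take $f=1$ and $h_n=-\chi_{(0,1/n)}$. Since $\|f+h_n\|\le\|f\|$, we get $\|h_n\|\to0$, that is $\Phi_X(0+)=0$.

Now let $0\le k\in X$, $k_m=\min(k,m)$ and $h_n=k-k_n$. For $n\ge m$ we have $0\le k_m+h_n\le k$, hence
$$\limsup_n\|h_n\|^q\le\|k\|^q-\|k_m\|^q .$$
By the Fatou property the right hand side tends to $0$ as $m\to\infty$. So $L^\infty$ is dense in $X$.

2. The lower estimate gives $\Phi_X(1/n)\lesssim n^{-1/q}$. Define
$$\|f\|=\sup\Big(\sum_j\|f\chi_{B_j}\|_X^q\Big)^{\frac1q},$$
where the supremum runs over the finite measurable partitions $(B_j)$ of $(0,1)$. This is an equivalent function norm, and $\|u+v\|^q\ge\|u\|^q+\|v\|^q$ for disjoint $u,v$. Apply this to $u=f\chi_{A_n^c}$ and $v=h_n$, where $A_n=\{h_n\ne0\}$. Since $\|f\chi_{A_n}\|\to0$ for bounded $f$, property $(L_q)$ follows.

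3. Using $(U_q)$ inductively, we find for every $m$ nonnegative bounded functions $h_1,\dots,h_m$ of norm one with $\|h_1+\dots+h_m\|^q\le2m$. Thus $X\ne L^1$, which means that $\Phi_{X'}(0+)=0$.

Let $\|\cdot\|'$ be the associate norm of $\|\cdot\|$. Let $u\in L^\infty$, let $(k_n)$ be concentrating in $X'$, and put $A_n=\{k_n\ne0\}$. By passing to subsequences, it is enough to treat the case where $\|k_n\|'$ has a limit $\kappa$. Choose $h_n$ supported in $A_n$ with $\|h_n\|\le1$ and $\int h_nk_n\to\kappa$. For $f\in L^\infty$ we have
$$\Big|\int fk_n\Big|\lesssim\Phi_X(|A_n|)\to0,\qquad\Big|\int h_nu\Big|\lesssim\Phi_{X'}(|A_n|)\to0 .$$
Hence, for every $b\ge0$,
$$\int fu+b\kappa=\lim_n\int(f+bh_n)(u+k_n)\le\big(\|f\|^q+b^q\big)^{\frac1q}\liminf_n\|u+k_n\|' .$$
Taking the supremum over $f$ and $b$ with $\|f\|^q+b^q\le1$ gives
$$\liminf_n\|u+k_n\|'\ge\big((\|u\|')^{q'}+\kappa^{q'}\big)^{\frac1{q'}} .$$
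\HF

\noindent{\bf Remarks on the method}\\
The comparison of an almost transitive norm with other equivalent norms, in order to transfer convexity or smoothness, goes back to Finet \cite{Fi}. Here it leads to Proposition \ref{pRot}. For the usual norm of $L^q$, that proposition is a consequence of Maurey's change of density theorem \cite{Ma}.

The extraction of disjoint peaks from a square function in Theorem \ref{tComp} is a technique of Dor \cite{Do} and of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}. Tensor products have been used to recognize $L^p$ in \cite{AMS,AN}. Lemma \ref{lLevy} is a version of Levy's theorem \cite{Le} on copies of $\ell^q$ in real interpolation spaces. We prove the forms of these results that we need.

\section{Changes of density by isometries and a comparison theorem}

In this section, $X$ is an r.i.\ space with property $(L_q)$ for some $1\le q\le2$, and $\|\cdot\|$ is the norm of Definition \ref{dL}. We suppose that $N$ is an equivalent almost transitive norm, with isometry group $G$. After multiplying $N$ by a constant, we may assume that
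\begin{equation}\label{eNorm}
\sup_{N(f)=1}\|f\|=1,\qquad\text{so that}\quad\|f\|\le N(f)\le D\|f\|
\end{equation}
for some $D$. We keep the notation (\ref{eDelta}), and note that $0\le\Delta(y,h)\le N(h)$.

The first lemma says that, after an isometry, the directions in which $N$ is smooth at a given point carry little mass on small sets.

\begin{lem}\label{lRot}\ \\
For every $\eta>0$ there is $\delta>0$ with the following property. For every $y$ with $N(y)=1$, there is $g\in G$ such that
$$\|\chi_A\,gh\|^q\le3\Delta(y,h)+4\eta\qquad\text{whenever }N(h)\le1\text{ and }|A|<\delta .$$
\end{lem}
\pr
By (\ref{eNorm}) and the density of $L^\infty$, there is a bounded function $x$ with $N(x)=1$ and $\|x\|^q>1-\frac\eta2$. Since $\|x\chi_A\|\to0$ as $|A|\to0$, property $(L_q)$ provides $\delta>0$ such that
\begin{equation}\label{e1}
\|x\chi_{A^c}+h\chi_A\|^q\ge1+\|h\chi_A\|^q-\eta\qquad(\|h\|\le1,\ |A|<\delta).
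\end{equation}
Indeed, a sequence of counterexamples with $|A_n|\to0$ would give a concentrating sequence $(h_n\chi_{A_n})$ which contradicts $(L_q)$ for $f=x$.

On the other hand, we have pointwise
$$|x\chi_{A^c}+h\chi_A|\le\max(|x|,|h|)=\tfrac12\big(|x+h|+|x-h|\big).$$
Therefore $\|x\chi_{A^c}+h\chi_A\|\le1+\Delta(x,h)$. Since $(1+z)^q\le1+3z$ for $0\le z\le1$, relation (\ref{e1}) gives
\begin{equation}\label{e2}
\|h\chi_A\|^q\le3\Delta(x,h)+\eta\qquad(N(h)\le1,\ |A|<\delta).
\end{equation}
Given $y$, choose $g\in G$ with $N(gy-x)\le\eta$. Then
$$\Delta(x,gh)\le\Delta(gy,gh)+\eta=\Delta(y,h)+\eta,$$
and it remains to apply (\ref{e2}) to $gh$.\HF

\begin{propo}\label{pRot}\ \\
Suppose that $q<2$. For every $\eps>0$ there is $\delta>0$ with the following property. For every finite dimensional Hilbert space $H$ and every operator $T:H\to X$, there is $g\in G$ such that
$$\|\chi_A\,gTa\|_X\le\eps\,\|T\|_{H\to X}\,\|a\|_H\qquad(a\in H,\ |A|<\delta).$$
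\end{propo}
\pr
Fix $0<t\le1$, and let $\delta$ be given by Lemma \ref{lRot} for $\eta=t^2$.

We may assume that $T\ne0$. Let $\lambda$ be the maximum of $N(Ta)$ on the unit sphere of $H$, attained at $a_0$, and put $y=Ta_0/\lambda$. For $\|a\|_H\le1$, the parallelogram law gives
$$\Delta\Big(y,\frac t\lambda Ta\Big)\le\tfrac12\big(\|a_0+ta\|_H+\|a_0-ta\|_H\big)-1\le\sqrt{1+t^2}-1\le\frac{t^2}2 .$$
Let $g$ be the isometry associated with $y$ in Lemma \ref{lRot}. Then
$$\|\chi_A\,gTa\|^q\le6\,\lambda^q\,t^{2-q}\qquad(\|a\|_H\le1,\ |A|<\delta).$$
The norms $\|\cdot\|$, $\|\cdot\|_X$ and $N$ are equivalent, and $q<2$. So a small enough $t$, chosen independently of $H$ and $T$, gives the result.\HF

We can now compare $X$ with the symmetric structures which are well complemented in it.

\begin{theo}\label{tComp}\ \\
Suppose that $q<2$, and let $1\le s<2$ and $C\ge1$. There is a constant $C'$, depending only on $X$, $N$, $s$ and $C$, for which the following holds.

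Let $n\ge1$, let $E$ and $F$ be symmetric norms on $\cS_n$, and let $f_1,\dots,f_n\in X$ and $k_1,\dots,k_n\in X'$ satisfy, for all $a\in\cS_n$,
\begin{itemize}
\item[a)] $\big\|\sum a_if_i\big\|_X\le E(a)$ and $\big\|\sum a_ik_i\big\|_{X'}\le F(a)$,
\item[b)] $E(a)\le C\|a\|_{L^s}$ and $F(1,\dots,1)\le C$,
\item[c)] $\sum_i\int f_ik_i\ge1/C$.
\end{itemize}
Then
$$\|a\|_X\le C'E(a)\quad\text{and}\quad\|a\|_{X'}\le C'F(a)\qquad\text{for all }a\in\cS_n .$$
\end{theo}
\pr
All the constants chosen below depend only on $X$, $N$, $s$ and $C$. Let $D_0$ be a bound for the norms of the elements of $G$ as operators on $(X,\|\cdot\|_X)$.

\medskip\noindent\emph{Step 1: reduction to bounded square functions.}
Let $H$ be $\cS_n$ with the $L^2$ norm, and let $Ta=\sum a_if_i$. By a) and b), $\|T\|_{H\to X}\le C$. Take $\delta$ and $g$ from Proposition \ref{pRot} with $\eps=(8D_0C^3)^{-1}$. Since $X^*=X'$, we may define
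$$v_i=gf_i\in X,\quad w_i=(g^{-1})^*k_i\in X',\qquad V=\Big(\sum v_i^2\Big)^{\frac12},\quad W=\Big(\sum w_i^2\Big)^{\frac12}.$$
Then $\int v_iw_i=\int f_ik_i$, and (\ref{eKh}) gives
\begin{equation}\label{e3}
\Big\|\Big(\sum a_i^2v_i^2\Big)^{\frac12}\Big\|_X\le2D_0E(a),\qquad\Big\|\Big(\sum a_i^2w_i^2\Big)^{\frac12}\Big\|_{X'}\le2D_0F(a).
\end{equation}
In particular $\|V\|_X$ and $\|W\|_{X'}$ are at most $2D_0C$. Both $X$ and $X'$ embed in $L^1$. By Chebyshev's inequality, there is therefore a constant $M\ge1$ such that the set
$$A=\{V>M\}\cup\{W>M\}$$
has measure less than $\delta$.

Every vector of signs has norm one in $H$. So the choice of $g$ and (\ref{eKh}) give $\|V\chi_A\|_X\le2\eps C$, whence
$$\int_A\sum_i|v_iw_i|\le\int_AVW\le4\eps D_0C^2=\frac1{2C}.$$
With $B=A^c$, condition c) now yields
\begin{equation}\label{e4}
\int_B\sum_i|v_iw_i|\ge\frac1{2C},\qquad V\le M\text{ and }W\le M\text{ on }B.
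\end{equation}

\medskip\noindent\emph{Step 2: the small values of the $v_i$ are negligible.}
For $0<\tau<1$ put
$$\tilde v_i=v_i\chi_{\{|v_i|\le\tau\}},\qquad\tilde V=\Big(\sum\tilde v_i^2\Big)^{\frac12}.$$
Let $\xi_1,\dots,\xi_n$ be independent random variables with values in $\{0,1\}$ and mean $\tau$, and let $S=\sum\xi_i\tilde v_i^2$. At each point of $(0,1)$, the variable $S$ has mean $m=\tau\tilde V^2$ and variance at most $\tau\sum\tilde v_i^4\le\tau^2m$. If $m>0$, then $|\sqrt S-\sqrt m|\le|S-m|/\sqrt m$. Hence, in all cases,
$$\sqrt\tau\,\tilde V\le\mathbb E\sqrt S+\tau .$$
By (\ref{e3}), b) and Jensen's inequality,
$$\mathbb E\int_0^1\sqrt S\lesssim\mathbb E\,\Big\|\Big(\sum\xi_i^2v_i^2\Big)^{\frac12}\Big\|_X\lesssim\mathbb E\Big(\frac1n\sum\xi_i\Big)^{\frac1s}\le\tau^{\frac1s}.$$
Consequently $\int_0^1\tilde V\lesssim\tau^{\frac1s-\frac12}+\tau^{\frac12}$. As $s<2$, we can fix $\tau$ so that $M\int_0^1\tilde V\le\frac1{4C}$. The Cauchy--Schwarz inequality then gives
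\begin{equation}\label{e5}
\int_B\ \sum_{i:\,|v_i|\le\tau}|v_iw_i|\le\int_B\tilde VW\le\frac1{4C}.
\end{equation}

\medskip\noindent\emph{Step 3: common peaks.}
Put $\mu=\tau/(8CM^2)$. At every point of $B$,
\begin{equation}\label{e6}
\sum_{i:\,|v_i|>\tau,\ |w_i|\le\mu}|v_iw_i|\le\frac\mu\tau V^2\le\frac1{8C}.
\end{equation}
Let $B'$ be the set of points of $B$ at which some index $i$ satisfies both $|v_i|>\tau$ and $|w_i|>\mu$. By (\ref{e4}), (\ref{e5}) and (\ref{e6}), such indices contribute at least $\frac1{8C}$ to the integral in (\ref{e4}). Since $\sum|v_iw_i|\le M^2$ on $B$, we obtain
$$|B'|\ge\gamma,\qquad\text{where }\gamma=\frac1{8CM^2}.$$

Split $B'$ into disjoint measurable sets $A_1,\dots,A_n$, some of which may be empty, with $|v_i|>\tau$ and $|w_i|>\mu$ on $A_i$. Since $E$ and $F$ are symmetric, (\ref{e3}) is unaffected by a relabelling of the indices. So we may assume that $|A_1|\ge\dots\ge|A_n|$. Then
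$$|A_1|+\dots+|A_j|\ge\gamma\,\frac jn\qquad(1\le j\le n).$$

It is enough to prove the conclusion when $a_1\ge\dots\ge a_n\ge0$. Put $h=\sum a_i\chi_{A_i}$. The last inequality shows that $h_*(t)\ge a_*(t/\gamma)$ on $(0,\gamma)$. Moreover
$$\tau h\le\Big(\sum a_i^2v_i^2\Big)^{\frac12},\qquad\mu h\le\Big(\sum a_i^2w_i^2\Big)^{\frac12}.$$
Relations (\ref{eDil}) and (\ref{e3}) give
$$\|a\|_X\le\frac{2D_0}{\gamma\tau}E(a),\qquad\|a\|_{X'}\le\frac{2D_0}{\gamma\mu}F(a).$$
\HF

\section{Characterization of $L^r$ among the spaces with a lower or an upper estimate}

We fix a measure preserving identification of $(0,1)^2$ with $(0,1)$. In this way $(u\otimes a)(t_1,t_2)=u(t_1)a(t_2)$ is regarded as a function on $(0,1)$. The proof of Theorem \ref{t2} rests on two lemmas.

\begin{lem}\label{lMult}\ \\
Let $X$ be an r.i.\ space with a lower $q$-estimate, $q<2$, and with an equivalent almost transitive norm. There is a constant $C'$ such that, for $Y=X$ and for $Y=X'$,
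\begin{equation}\label{e7}
\|u\|_Y\|a\|_Y\le C'\|u\otimes a\|_Y\qquad(u\in Y,\ a\in\cS).
\end{equation}
\end{lem}
\pr
By Lemma \ref{lL}, $X$ has $(L_q)$. Fix $s\in(q,2)$, and let $u\in X$.

If $I\subset(0,1)$ has positive measure, the interval $(0,1)$ contains at least $\frac1{2|I|}$ disjoint sets of measure $|I|$. The lower estimate therefore gives $\|u\otimes\chi_I\|_X\lesssim|I|^{1/q}\|u\|_X$. Writing $|a|=\int_0^\infty\chi_{\{|a|>z\}}dz$ and using Chebyshev's inequality, we get
\begin{equation}\label{e8}
\|u\otimes a\|_X\lesssim\|u\|_X\int_0^\infty\min\Big(1,\frac{\|a\|_{L^s}}z\Big)^{\frac sq}dz\lesssim\|u\|_X\|a\|_{L^s}.
\end{equation}

Now let $u\in X$ and $v\in X'$ be unit vectors with $\int uv\ge\frac12$. Put
$$f_i=u\otimes\chi_{I_i},\quad k_i=v\otimes\chi_{I_i},\qquad E(a)=\|u\otimes a\|_X,\quad F(a)=\|v\otimes a\|_{X'} .$$
The norms $E$ and $F$ are symmetric, $F(1,\dots,1)=1$, and $\sum\int f_ik_i=\int uv\ge\frac12$. By (\ref{e8}), Theorem \ref{tComp} applies with a constant $C$ independent of $u$, $v$ and $n$. It gives
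$$\|a\|_X\le C'\|u\otimes a\|_X,\qquad\|a\|_{X'}\le C'\|v\otimes a\|_{X'}.$$
Every unit vector of $X$, and every unit vector of $X'$, belongs to such a pair $(u,v)$. This proves (\ref{e7}).\HF

\begin{lem}\label{lTens}\ \\
Let $X$ be a separable r.i.\ space such that (\ref{e7}) holds for $Y=X$ and for $Y=X'$. Then $X=L^r$ for some $1\le r<\infty$.
\end{lem}
\pr
Put $\psi(j)=\Log\Phi_X(2^{-j})$. We apply (\ref{e7}) to characteristic functions in both spaces. Since $\Phi_{X'}(t)=t/\Phi_X(t)$, this gives
$$|\psi(i+j)-\psi(i)-\psi(j)|\le\Log C' .$$
By Fekete's lemma, applied to $\psi+\Log C'$ and to $-\psi+\Log C'$, the function $\psi$ differs from a linear function by at most $\Log C'$. Thus $\Phi_X(t)\approx t^\alpha$ for some $\alpha$. We have $0<\alpha\le1$, because $\Phi_X(0+)=0$ and $t\lesssim\Phi_X(t)$. With $r=1/\alpha$,
$$\Phi_X(t)\approx t^{\frac1r},\qquad\Phi_{X'}(t)\approx t^{\frac1{r'}}.$$

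Let $a\in\cS_n$. The tensor power $a^{\otimes m}$ takes at most $(m+1)^n$ values. If it equals $z$ on a set $B$, then
$$\|z\chi_B\|_X\le c\|z\chi_B\|_{L^r}\le c\|a\|_{L^r}^m,$$
where $c$ depends only on $X$. By (\ref{e7}) and the triangle inequality,
$$\|a\|_X^m\le(C')^{m-1}\|a^{\otimes m}\|_X\le c\,(C')^{m-1}(m+1)^n\|a\|_{L^r}^m .$$
Taking $m$-th roots and letting $m\to\infty$, we obtain $\|a\|_X\le C'\|a\|_{L^r}$. The same argument gives $\|a\|_{X'}\le C'\|a\|_{L^{r'}}$. Lemma \ref{lLr} concludes the proof.\HF

\noindent{\bf Proof of Theorem \ref{t2}}\\
Since $L^r$ is almost transitive, only one implication needs a proof. Suppose that $X$ has an equivalent almost transitive norm. In the case of a lower estimate, the conclusion follows from Lemmas \ref{lMult} and \ref{lTens}.

If $X$ satisfies an upper $p$-estimate with $p>2$, then $X^*=X'$ satisfies a lower $p'$-estimate with $p'<2$ (see \cite[Proposition 1.f.5]{LT}). By Lemma \ref{lL}, $X^*$ is separable. By Lemma \ref{lDual}, it has an equivalent almost transitive norm. The first case gives $X'=L^r$ for some $r$. Hence $X=X''=L^{r'}$, and $r'<\infty$ because $X$ is separable.\HF

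\noindent{\bf Proof of Corollary \ref{c1}}\\
An Orlicz space on $(0,1)$ with finite upper index is separable. It satisfies a lower $q$-estimate for every $q$ above its upper index, and an upper $p$-estimate for every $p\ge1$ below its lower index (see \cite{Ka} or \cite[Section 2.b]{LT}). So Theorem \ref{t2} applies.\HF

\section{The $K$-functional of concentrating sequences and the spaces $(X_0,X_1)_{w,q}$, $q\ne2$}

In this section $X=(X_0,X_1)_{w,q}$ is as in Definition \ref{dK}. For an interval $J\subset(0,1)$ we consider the seminorm
$$\rho_J(f)=\Big(\int_JK(f,t)^qw(t)\,dt\Big)^{\frac1q}.$$

\begin{lem}\label{lK}\ \\
If $h\in X_0$ vanishes outside a set of measure at most $\delta$, then
$$K(h,t)=\|h\|_{X_0}\qquad\text{for all }t\ge\omega(\delta).$$
Consequently, if $(h_n)$ is concentrating in $X$, then $\rho_{(\sigma,1)}(h_n)\to0$ for every $\sigma\in(0,1)$.
\end{lem}
\pr
We always have $K(h,t)\le\|h\|_{X_0}$. Let $A=\{h\ne0\}$ and $h=f_0+f_1$. Then $h=f_0\chi_A+f_1\chi_A$, so
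$$\|h\|_{X_0}\le\|f_0\|_{X_0}+\omega(\delta)\|f_1\|_{X_1}.$$
This proves the first statement. For a concentrating sequence, with $\delta_n=|\{h_n\ne0\}|$ and $n$ large, it gives
$$\|h_n\|_{X_0}^q\int_{\omega(\delta_n)}^1w(t)\,dt\le\|h_n\|_X^q .$$
By k1) and k2) the integral tends to infinity, so $\|h_n\|_{X_0}\to0$. Finally
$$\rho_{(\sigma,1)}(h_n)^q\le\|h_n\|_{X_0}^q\int_\sigma^1w(t)\,dt,$$
and the last integral is finite by k2).\HF

\begin{lem}\label{lAdd}\ \\
If $f\in X$ and $(h_n)$ is concentrating in $X$, then
$$\|f+h_n\|_X^q-\|h_n\|_X^q\longrightarrow\|f\|_X^q .$$
In particular $X$ has $(L_q)$ and is separable. If $q>1$, then $X'$ has $(L_{q'})$ and is separable.
\end{lem}
\pr
Let $\eps>0$, and choose $\sigma$ with $\rho_{(0,\sigma)}(f)<\eps$. By Lemma \ref{lK}, $\rho_{(\sigma,1)}(h_n)<\eps$ for large $n$. For these $n$, the triangle inequality gives
$$\big|\rho_{(0,\sigma)}(f+h_n)-\|h_n\|_X\big|\le2\eps,\qquad\big|\rho_{(\sigma,1)}(f+h_n)-\|f\|_X\big|\le2\eps .$$
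The $q$-th powers of these two seminorms add up to $\|f+h_n\|_X^q$. Since $(h_n)$ is bounded and $\eps$ is arbitrary, the limit follows. So $X$ has both $(L_q)$ and $(U_q)$, and the remaining statements follow from Lemma \ref{lL}.\HF

\begin{lem}\label{lLevy}\ \\
For every $n$ there are $f_1,\dots,f_n\in X$ and $k_1,\dots,k_n\in X'$ with $\sum\int f_ik_i\ge\frac12$ and
$$\Big\|\sum a_if_i\Big\|_X\le2\|a\|_{L^q},\qquad\Big\|\sum a_ik_i\Big\|_{X'}\le\|a\|_{L^{q'}}\qquad(a\in\cS_n).$$
\end{lem}
\pr
Start with $\sigma_0=1$, and suppose that $\sigma_{i-1}$ has been chosen. By Lemma \ref{lK}, there is a multiple $h_i$ of a characteristic function with $\|h_i\|_X=1$ and $\rho_{(\sigma_{i-1},1)}(h_i)\le2^{-i-1}$. Then choose $0<\sigma_i<\sigma_{i-1}$ with $\rho_{(0,\sigma_i)}(h_i)\le2^{-i-1}$.

The intervals $J_i=(\sigma_i,\sigma_{i-1})$ are disjoint, and the part of $K(h_i,\cdot)$ outside $J_i$ has norm at most $2^{-i}$ in $L^q(w\,dt)$. Hence $\rho_{J_i}(h_i)\ge\frac12$, and
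$$\Big\|\sum a_ih_i\Big\|_X\le\Big\|\sum|a_i|K(h_i,\cdot)\Big\|_{L^q(w\,dt)}\le\Big(\sum|a_i|^q\Big)^{\frac1q}+\sum2^{-i}|a_i|\le2\Big(\sum|a_i|^q\Big)^{\frac1q}.$$

By the Hahn--Banach theorem, there is $\ell_i\in X^*=X'$ with $\int h_i\ell_i=\rho_{J_i}(h_i)$ and $|\int f\ell_i|\le\rho_{J_i}(f)$ for all $f\in X$. Since $\sum_i\rho_{J_i}(f)^q\le\|f\|_X^q$, H\"older's inequality gives
$$\Big\|\sum a_i\ell_i\Big\|_{X'}\le\|(a_i)\|_{\ell^{q'}}.$$
It remains to put $f_i=n^{-1/q}h_i$ and $k_i=n^{-1/q'}\ell_i$.\HF

\noindent{\bf Proof of the first statement of Theorem \ref{t3}}\\
Let $q<2$. By Lemmas \ref{lAdd} and \ref{lLevy}, Theorem \ref{tComp} applies for every $n$ with
$$s=q,\qquad C=2,\qquad E=2\|\cdot\|_{L^q},\qquad F=\|\cdot\|_{L^{q'}}.$$
Then Lemma \ref{lLr} gives $X=L^q$.

Let $q>2$. By Lemma \ref{lAdd}, $X^*=X'$ is separable and has $(L_{q'})$ with $q'<2$. By Lemma \ref{lDual}, it has an equivalent almost transitive norm. We apply Theorem \ref{tComp} to $X'$, with the roles of the $f_i$ and the $k_i$ exchanged, and with
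$$s=q',\qquad C=2,\qquad E=\|\cdot\|_{L^{q'}},\qquad F=2\|\cdot\|_{L^q}.$$
Lemma \ref{lLr} gives $X'=L^{q'}$, that is $X=L^q$.\HF

\section{The critical case $q=2$. Lorentz--Zygmund spaces and the spaces $(L^{p)},L^{(p})_{\theta,q}$}

When $q=2$, the factor $t^{2-q}$ in the proof of Proposition \ref{pRot} is no longer small. We recover a small factor by replacing the Hilbert space with $\ell^p_n$, $p>2$. Finite dimensional $\ell^p$ spaces are used in a related way in \cite[Section 2]{DR}.

\begin{propo}\label{pCrit}\ \\
Let $X$ be an r.i.\ space with property $(L_2)$ and with an equivalent almost transitive norm. Let $2<p<\infty$ and $C\ge1$. If $n$ is large enough, there are no $f_1,\dots,f_n\in X$ such that
$$\|f_i\|\ge1\ \text{ for all }i\qquad\text{and}\qquad\Big\|\sum a_if_i\Big\|\le C\Big(\sum|a_i|^p\Big)^{\frac1p}\ \text{ for all }(a_i).$$
\end{propo}
\pr
We use the notation of Section 3 with $q=2$. Fix $t\in(0,1)$ so small that
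\begin{equation}\label{e9}
\big(3(2t)^p+4t^p\big)^{\frac12}+t^2\|1\|<\frac t{CD^2},
\end{equation}
which is possible because $p>2$. Let $\delta$ be given by Lemma \ref{lRot} for $\eta=t^p$.

Suppose that $f_1,\dots,f_n$ exist for some $n\ge2t^{-p}$. Let $\lambda$ be the maximum of $N(\sum a_if_i)$ on the unit sphere of $\ell^p_n$, attained at $(b_i)$. Then $\lambda\le CD$. Put
$$y=\frac1\lambda\sum b_if_i,\qquad h_i=\frac t\lambda f_i ,$$
so that $N(y)=1$ and $N(h_i)\le t$.

The set $I=\{i:|b_i|\le t\}$ has at least $n-t^{-p}\ge\frac n2$ elements. For $i\in I$,
$$\Delta(y,h_i)\le\big(1+(2t)^p\big)^{\frac1p}-1\le(2t)^p .$$
Let $g$ be the isometry associated with $y$ in Lemma \ref{lRot}, and put $v_i=gh_i$. For $i\in I$ and $|A|<\delta$, we have
\begin{equation}\label{e10}
\|v_i\chi_A\|^2\le3(2t)^p+4t^p,\qquad\|v_i\|\ge\frac{N(h_i)}D\ge\frac t{CD^2}.
\end{equation}

All sums $\sum\pm v_i$ have $N$-norm at most $n^{1/p}$. By Minkowski's inequality and (\ref{eKh}),
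$$\Big(\sum_{i\in I}\|v_i\|_{L^1}^2\Big)^{\frac12}\le\Big\|\Big(\sum_{i=1}^nv_i^2\Big)^{\frac12}\Big\|_{L^1}\lesssim n^{\frac1p}.$$
So some $i\in I$ satisfies $\|v_i\|_{L^1}\lesssim n^{\frac1p-\frac12}$. If $n$ is large, the set $A=\{|v_i|>t^2\}$ then has measure less than $\delta$. But $\|v_i\|\le\|v_i\chi_A\|+t^2\|1\|$, which contradicts (\ref{e9}) and (\ref{e10}).\HF

\noindent{\bf End of the proof of Theorem \ref{t3}}\\
We use two facts on the Boyd indices of a separable r.i.\ space $X$ (see \cite[Proposition 2.b.2 and Theorem 2.b.6]{LT}). First, $\frac1{p_X}+\frac1{q_{X'}}=1$. Second, for every $n$, $X$ contains $n$ disjoint functions which are $2$-equivalent to the unit vector basis of $\ell^{q_X}_n$.

Let $q=2$. By Lemmas \ref{lAdd} and \ref{lDual}, both $X$ and $X'$ are separable, have $(L_2)$, and have an equivalent almost transitive norm. If $q_X>2$, the second fact contradicts Proposition \ref{pCrit} for any $p\in(2,q_X)$. So $q_X\le2$, and in the same way $q_{X'}\le2$. The first fact then gives $2\le p_X\le q_X\le2$.\HF

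By the definition of the Boyd indices, $p_X=q_X=2$ implies
\begin{equation}\label{e11}
\lim_{t\to0}\frac{\Log\Phi_X(t)}{\Log t}=\frac12 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{t1}}\\
Let $X=L^{p,q}(\Log L)^\beta$. For the couple $(L^1,L^\infty)$ we have $\omega(\delta)\le\delta$ and $K(f,t)=\int_0^tf_*$. By Hardy's inequality (see \cite[Theorem 6.4]{BR}),
$$X=(L^1,L^\infty)_{w,q}\qquad\text{with}\quad w(t)=t^{-\frac q{p'}-1}(1-\Log t)^{\beta q}.$$
This weight satisfies k2). Moreover
$$\Phi_X(t)\approx t^{\frac1p}(1-\Log t)^\beta .$$

Suppose that $X$ has an equivalent almost transitive norm. If $q\ne2$, Theorem \ref{t3} gives $X=L^q$, and comparing fundamental functions we find $p=q$ and $\beta=0$. If $q=2$, then (\ref{e11}) gives $p=2$. Conversely, $L^{p,p}=L^p$ is almost transitive.\HF

\noindent{\bf Proof of Corollary \ref{c2}}\\
Up to equivalence, the norms of the grand and small Lebesgue spaces are (see \cite{FFGKR})
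$$\|f\|_{p)}=\sup_{0<t<1}(1-\Log t)^{-\frac1p}\Big(\int_t^1f_*^p\Big)^{\frac1p},\qquad
\|f\|_{(p}=\int_0^1(1-\Log t)^{-\frac1p}\Big(\int_0^tf_*^p\Big)^{\frac1p}\frac{dt}t .$$
If $|A|\le\delta<1$, then
$$\|f\chi_A\|_{p)}\le(1-\Log\delta)^{-\frac1p}\|f\|_{L^p}\lesssim(1-\Log\delta)^{-\frac1p}\|f\|_{(p}.$$
So k1) holds, and $X=(L^{p)},L^{(p})_{\theta,q}$ is the space of Definition \ref{dK} with $w(t)=t^{-\theta q-1}$.

Fiorenza, Formica, Gogatishvili, Kopaliani and Rakotoson \cite[Corollary 6.1]{FFGKR} proved that, with $t_k=2^{1-2^k}$,
$$\|f\|_X^q\approx\sum_{k=0}^\infty2^{kq(\theta-\frac1p)}\Big(\int_{t_{k+1}}^{t_k}f_*^p\Big)^{\frac qp}.$$
For $q=p$ and $\theta=\frac1p$ this says that $X=L^p$, which is almost transitive. In general it gives
$$\Phi_X(t_k)\approx2^{k(\theta-\frac1p)}\,t_k^{\frac1p}.$$

Suppose that $X$ has an equivalent almost transitive norm. If $q\ne2$, then $X=L^q$ by Theorem \ref{t3}, and the last formula forces $q=p$ and $\theta=\frac1p$. If $q=2$, then (\ref{e11}) forces $p=2$, which is the excluded case.\HF

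\end{document}
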